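\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathbf s}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Log}{\operatorname{Log}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the landing theorem for postsingularly bounded
polynomials and exponential maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Benini and Lyubich proved that, for a polynomial or an exponential map
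with bounded postsingular set, the rays landing at a repelling periodic point
form a finite nonempty set of periodic rays with a common period. We give a
short proof, in which the address of a landing ray is read off from a cycle of
a self-map of a finite set. The same construction yields a landing ray at every
point of a hyperbolic set.}
\end{abstract}

\section{Introduction}

Throughout, $f$ is a polynomial of degree $D\ge2$ or an exponential map
$e^z+c$. Its Julia set $J(f)$ consists of the points near which the iterates do
not form a normal family, and its \emph{postsingular set} is the closure of the
union of the orbits of the critical values (for $e^z+c$, of the orbit of $c$).
When the postsingular set is bounded, the escaping set
\[ I(f)=\{z\in\C: f^n(z)\to\infty\} \]
contains a family of disjoint curves to infinity, the \emph{dynamic rays}. They
are labeled by sequences of integers on which $f$ acts as the shift. A ray
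\emph{lands} at $x$ if its other end converges to $x$, and $x$ is then called
\emph{accessible}. Our purpose is to give a simple proof of the following
theorem of Benini and Lyubich \cite{BL}.

\begin{thmA}
Suppose that the postsingular set of $f$ is bounded, and let $\alpha$ be a
repelling periodic point. The set of dynamic rays landing at $\alpha$ is finite
and nonempty, and it consists of periodic rays with a common period.
\end{thmA}

The polynomial case is Douady's theorem; see \cite{H,ELv,Mi}, and \cite{Pr} for
a proof by geometric coding trees. Attracting, parabolic and postsingularly
finite exponential maps were treated by Schleicher and Zimmer \cite{SZ2}, and
geometrically finite maps of finite order by Mihaljevi\'c-Brandt \cite{MB}.
Benini and Rempe \cite{BR} later developed a theory of fundamental tails and
filaments, which extends Theorem~A to all postsingularly bounded entire
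functions and to parabolic points.

Call a compact set $\Lambda$ with $f(\Lambda)\subset\Lambda$ \emph{hyperbolic}
if $|(f^p)'|>1$ on $\Lambda$ for some $p\ge1$. Such a set lies in $J(f)$, and a
repelling cycle is an example. The second theorem of \cite{BL}, due to
Przytycki \cite{Pr} for polynomials, comes out of the same argument.

\begin{thmB}
If the postsingular set of $f$ is bounded, then a dynamic ray lands at each
point of each hyperbolic set.
\end{thmB}

Here is the idea for a fixed point $\alpha$. Choose a discrete set away from
the postsingular set, and consider its preimages of one large level $N$.
Finitely many of them lie in a small disk around $\alpha$. The local inverse of
$f$ moves such a point towards $\alpha$ and raises its level to $N+1$. We then
\emph{round} it to a point of level $N$. By Montel's theorem the rounding error
is too small to take the point out of the disk. Thus we have a self-map of a
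finite set, and any of its cycles spells out the address of a periodic ray
landing at $\alpha$.

Several ingredients are borrowed. Alternating a pullback with a short step
outwards is the basic move of \cite{BL}. The preimages we use are the vertices
of a coding tree as in \cite{Pr}, with infinitely many roots in the exponential
case. Periodicity is derived from a repetition in \cite{Pr}, where an area count
forces it, and in \cite{SZ2,MB}, where one shows that only finitely many
homotopy classes of curves occur. Testing for landing on a chain of simply
connected domains is an idea of \cite{BR}. Lemma~\ref{shrink} is the classical
shrinking argument, and the passage from one periodic ray to all rays
(Lemmas~\ref{all} and~\ref{letters}) follows \cite[Lemma 18.12]{Mi} and
\cite{BL}. We include proofs of all these lemmas.

What is added here is the rounding to a discrete set at a fixed level. It
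replaces four steps of \cite{BL}: the estimates on iterated logarithms and on
lengths of fundamental domains, the separate bound on the addresses of the
pulled back rays, the passage to a limit ray, and the proof that the limit is
periodic. Neither the counting argument of \cite{Pr} nor the tails and filaments
of \cite{BR} are needed. We do not treat parabolic points, or the bounds in
\cite{BL} on the number of rays at nonperiodic points.

Section~\ref{poly} proves both theorems for polynomials, in a form that applies
word for word to exponential maps. Section~\ref{rays} recalls the rays of
exponential maps, and Section~\ref{exp} checks that these maps have the
properties used in Section~\ref{poly}.

We write $B(x,r)$ for an open Euclidean disk, $\Delta(z,r)$ for an open disk in
the hyperbolic metric of the half plane $H$ introduced below, and $\sigma$ for
the shift on sequences.

\section{Accessibility for polynomials with connected Julia set}\label{poly}

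Let $f$ be a polynomial of degree $D$ with bounded postsingular set. Its filled
Julia set $K(f)$ is connected, and the B\"ottcher map
$\beta:\C\setminus K(f)\to\C\setminus\overline\D$ conjugates $f$ to $z^D$
(see \cite[\S9]{Mi}). A \emph{letter} is an element of $\{0,\dots,D-1\}$, and an
\emph{address} is a sequence $\s=s_0s_1\dots$ of letters. Put
$\theta(\s)=\sum s_kD^{-k-1}$ and $F(t)=Dt$. The ray of address $\s$ is the curve
$g_\s(t)=\beta^{-1}(e^{t+2\pi i\theta(\s)})$, $t>0$. It satisfies
\begin{equation}\label{func}
f\circ g_\s=g_{\sigma\s}\circ F .
\end{equation}
Distinct rays are disjoint, and the lifts of $g_\s$ under $f$ are the rays
$g_{j\s}$. If a ray has two addresses, \emph{its} address will mean the one that
is not eventually equal to $D-1$. The cyclic order of the rays at infinity is
then induced by the lexicographic order of their addresses.

Apart from these facts about rays, we use only the next proposition. Some of its
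clauses are trivial here and matter only for exponential maps.

\begin{prop}\label{setup}
There is a compact set $P$ with at least two points such that $f(P)\subset P$
and every $f^n$ is a covering over $\C\setminus P$. There are also right half
planes $H'\subset H$, holomorphic maps $E:H\to\C\setminus P$ and $L_j:H'\to H$
(one for each letter $j$), and a set $X\subset H'$ with the following
properties.
\begin{itemize}
\item[(P1)] For $z\in H'$, the map $j\mapsto E(L_j(z))$ is a bijection from the
set of letters onto $f^{-1}(E(z))$.
\item[(P2)] For each bounded address $\s$ there are $T>0$, a compact set
$Q\subset H$, and curves $\ell_k:[T,\infty)\to H'$, $k\ge0$, such that
\[ E\circ\ell_k=g_{\sigma^k\s},\qquad
   L_{s_k}\circ\ell_{k+1}\circ F=\ell_k,\qquad
   \ell_k([T,F(T)])\subset Q. \]
\item[(P3)] $E$ is injective on $X$. The set $E(X)$ has at least two points, and
only finitely many in any bounded set. Put $Y_N=f^{-N}(E(X))$. If
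$y_n\in Y_{N_n}$, $N_n\to\infty$ and $y_n\to y\in\C$, then $y\in J(f)$.
\item[(P4)] There is $C>0$ such that $\Delta(L_j(z),C)$ meets $X$ for every
$z\in X$ and every letter $j$.
\end{itemize}
\end{prop}

\begin{proof}
Take $P=K(f)$, $H=H'=\{\Re z>0\}$, $X=\{1,2\}$, and
\[ E(z)=\beta^{-1}(e^z),\qquad L_j(z)=\frac{z+2\pi ij}{D},\qquad
   \ell_k(t)=t+2\pi i\theta(\sigma^k\s). \]
Then (P1) is clear, and (P2) holds with $T=1$ and $Q=[1,D]+i[0,2\pi]$. On $Y_N$
we have $0<\log|\beta|\le2D^{-N}$, which gives (P3). Property (P4) concerns only
finitely many points.
\end{proof}

A \emph{lift of level $n$} is a holomorphic map $\phi:H\to\C$ with
$f^n\circ\phi=E$. Since $H$ is simply connected, whenever $f^n(y)=E(z)$ there is
exactly one lift of level $n$ with $\phi(z)=y$.

\begin{lem}[Shrinking]\label{shrink}
Let $\phi_n$ be lifts whose levels tend to infinity, and let $z_n\in H$ satisfy
$\phi_n(z_n)\to x\in J(f)$. Then $\sup_{\Delta(z_n,r)}|\phi_n-x|\to0$ for every
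$r>0$.
\end{lem}

\begin{proof}
Let $M_n:\D\to H$ be a conformal isomorphism with $M_n(0)=z_n$. For each
$m\ge0$, the map $\phi_n\circ M_n$ omits $f^{-m}(P)$ once the level of $\phi_n$
is at least $m$. In particular these maps omit $P$, so they form a normal
family. Any limit $h$ has $h(0)=x$. If $h$ were nonconstant, it would omit every
$f^{-m}(P)$ by Hurwitz's theorem. All iterates of $f$ would then omit $P$ on the
neighborhood $h(\D)$ of $x\in J(f)$, contrary to Montel's theorem. Hence
$\phi_n\circ M_n\to x$ locally uniformly.
\end{proof}

Consequently, landing can be tested on a sequence of points that need not lie on
the ray.

\begin{lem}[Landing]\label{land}
Let $\s$ be a bounded address. For $k\ge0$ let $h_k$ be a lift of level $k$, with
$h_{k+1}=h_k\circ L_{s_k}$ on $H'$. If $h_k(z_k)\to x\in J(f)$ for points $z_k$
in a finite subset of $H$, then $g_\s$ lands at $x$.
\end{lem}

\begin{proof}
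With the notation of (P2), we claim that
\[ g_\s(F^{-k}(t))=h_k(\ell_k(t))\qquad\text{for }t\ge T. \]
This holds for $k=0$ because $h_0=E$. If it holds for $k$, then it holds for
$k+1$ and $t\ge F(T)$, because $h_{k+1}\circ\ell_{k+1}\circ F=h_k\circ\ell_k$.
On all of $[T,\infty)$, both sides of the identity for $k+1$ are lifts of
$g_{\sigma^{k+1}\s}$ under $f^{k+1}$. So they agree there, and the claim follows.

Thus $g_\s([F^{-k}(T),F^{-k+1}(T)])\subset h_k(Q)$. These intervals cover
$(0,T]$, and the sets $h_k(Q)$ shrink to $x$ by Lemma~\ref{shrink}.
\end{proof}

\subsection{Rounding and the construction of a landing ray}

Fix $N$, and let $u\in Y_{N+1}$. By (P1) and (P3), there are a unique $z\in X$
and a unique letter $j$ such that
\[ f^N(u)=E(L_j(z)). \]
We call $j$ the \emph{letter of $u$}. Let $\phi_u$ be the lift of level $N$ that
sends $L_j(z)$ to $u$, and let $\Delta_u=\Delta(L_j(z),C)$. Using (P4), choose
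once and for all a point $z_u\in X\cap\Delta_u$, and set
\[ R(u)=\phi_u(z_u). \]
This defines the \emph{rounding map} $R:Y_{N+1}\to Y_N$.

\begin{lem}\label{round}
Let $U\subset\C$ be bounded and $\eps>0$. Each set $Y_N\cap U$ is finite. If $N$
is large enough, then $\diam\phi_u(\Delta_u)<\eps$ for all $u\in Y_{N+1}\cap U$.
\end{lem}

\begin{proof}
The bounded set $f^N(U)$ contains finitely many points of $E(X)$, each with
finitely many preimages in $U$. If the second statement failed, there would be a
convergent sequence of offending points $u$ with $N\to\infty$. Its limit lies in
$J(f)$ by (P3), and this contradicts Lemma~\ref{shrink}.
\end{proof}

\begin{thm}\label{main}
Let $x_0$ belong to a hyperbolic set $\Lambda$. Then some ray lands at $x_0$. If
$x_0$ is periodic, then some periodic ray lands at $x_0$.
\end{thm}

\begin{proof}
\emph{Disks along the orbit.} Let $x_k=f^k(x_0)$. Take $p$ with $|(f^p)'|>1$ on
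$\Lambda$, and put $\rho=\sum_{i=0}^{p-1}|(f^i)'|$. On $\Lambda$ we have
\[ |f'|\cdot(\rho\circ f)=\rho-1+|(f^p)'|>\rho. \]
Set $r_k=\delta/\rho(x_k)$ and $U_k=B(x_k,r_k)$. By compactness of $\Lambda$, we
can choose $\delta>0$ and $\lambda<1$ so that, for all $k$, the branch $\psi_k$
of $f^{-1}$ sending $x_{k+1}$ to $x_k$ is defined on $U_{k+1}$ and maps it into
$B(x_k,\lambda r_k)$. By the Schwarz lemma,
$\Psi_k=\psi_0\circ\dots\circ\psi_{k-1}$ maps $U_k$ into $B(x_0,\lambda^kr_0)$;
here $\Psi_0$ is the identity. Put $U=\bigcup U_k$ and
$\eps=(1-\lambda)\inf r_k>0$.

\smallskip
\emph{Maps between finite sets.} A small disk around a limit point of $(x_k)$ is
contained in infinitely many $U_k$. Its center is in $J(f)$ and $E(X)$ has at
least two points, so by Montel's theorem it meets $Y_N$ for infinitely many $N$.
Fix such an $N$, large enough for Lemma~\ref{round}, and consider the finite sets
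$V_k=Y_N\cap U_k$. If $y\in V_{k+1}$, then $u=\psi_k(y)$ lies in
$Y_{N+1}\cap B(x_k,\lambda r_k)$, and hence
\begin{equation}\label{inside}
\phi_u(\Delta_u)\subset U_k .
\end{equation}
In particular we have maps
\[ R\circ\psi_k:V_{k+1}\to V_k . \]
Infinitely many $V_k$ are nonempty, so all of them are. By K\"onig's lemma there
is a sequence $y_k\in V_k$ with
\[ y_k=R(\psi_k(y_{k+1}))\qquad\text{for all }k\ge0 . \]
If $x_0$ has period $m$, the sets and maps depend only on $k$ modulo $m$. The
composite map from $V_m=V_0$ to $V_0$ has a periodic point, so in this case we
can take the sequence $(y_k)$ to be periodic.

\smallskip
\emph{Reading off the ray.} Let $u_k=\psi_k(y_{k+1})$, and let $s_k$ be the letter
of $u_k$. The $u_k$ lie in the finite set $Y_{N+1}\cap U$, so $\s=s_0s_1\dots$ is
a bounded address. It is periodic if $x_0$ is. The points $z_k=z_{u_k}\in X$ also
range over a finite set, and $E(z_k)=f^N(y_k)$. Since
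$f^{N+1}(u_k)=E(z_{k+1})$, the center of $\Delta_{u_k}$ is $L_{s_k}(z_{k+1})$.
Thus
\[ \phi_{u_k}(L_{s_k}(z_{k+1}))=u_k,\qquad \phi_{u_k}(z_k)=y_k . \]
By \eqref{inside}, the map $h_k=f^N\circ\Psi_k\circ\phi_{u_k}$ is defined on the
disk $\Delta_{u_k}$. It satisfies $f^k\circ h_k=E$, so it extends to a lift of
level $k$. Moreover,
\[ h_k(L_{s_k}(z_{k+1}))=f^N(\Psi_k(u_k))=f^N(\Psi_{k+1}(y_{k+1}))
   =h_{k+1}(z_{k+1}). \]
The maps $h_k\circ L_{s_k}$ and $h_{k+1}$ both lift $E|_{H'}$ under $f^{k+1}$ and
agree at one point, so they agree on $H'$. Finally,
$h_k(z_k)=f^N(\Psi_k(y_k))\to x_N$. By Lemma~\ref{land}, $g_\s$ lands at $x_N$.

As $f^N$ is a local homeomorphism at $x_0$, one of the lifts of $g_\s$ under
$f^N$ is a ray landing at $x_0$. If $x_0$ is periodic, then a forward image of
the periodic ray $g_\s$ lands at $x_0$.
\end{proof}

\subsection{Proof of Theorems A and B for polynomials}

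It remains to pass from one periodic ray to all the rays at a periodic point.

\begin{lem}\label{all}
Let $A$ be the set of addresses of the rays landing at a repelling periodic
point $\alpha$. Suppose that $A$ contains a periodic address, and that only
finitely many letters occur in the elements of $A$. Then $A$ is finite, and its
elements are periodic with a common period.
\end{lem}

\begin{proof}
Let $\ba\in A$ have period $q$, and put $\tau=\sigma^q$. The map $f^q$ fixes
$\alpha$ and is an orientation preserving homeomorphism near $\alpha$. The cyclic
order of three rays around $\alpha$ agrees with their cyclic order at infinity.
Hence $\tau:A\to A$ is injective and preserves the cyclic order.

Cutting this order at the fixed address $\ba$ gives a linear order on
$A\setminus\{\ba\}$: first come the addresses greater than $\ba$, then those
smaller than $\ba$, each group in lexicographic order. The map $\tau$ is
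increasing for this order. So for $\s\in A\setminus\{\ba\}$ the sequence
$(\tau^n\s)$ is monotone, and therefore eventually monotone in the lexicographic
order. The initial blocks of length $q$ of the $\tau^n\s$ then form an eventually
monotone sequence in a finite set, which must be eventually constant. These are
the consecutive blocks of $\s$. Hence $\tau^{n+1}\s=\tau^n\s$ for large $n$, and
$\tau\s=\s$ by injectivity.

Thus every element of $A$ has period dividing $q$, and $A$ is finite. Any element
of $A$ can now play the role of $\ba$, so all the periods are equal.
\end{proof}

Theorem~B is contained in Theorem~\ref{main}. For Theorem~A, apply
Theorem~\ref{main} to the cycle of $\alpha$ and then use Lemma~\ref{all}, whose
second hypothesis holds because there are only $D$ letters. \qed

\section{Dynamic rays of exponential maps}\label{rays}

From here on $f(z)=e^z+c$ and $F(t)=e^t-1$. As before, $F$ is an increasing
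homeomorphism of $(0,\infty)$ with $F(t)>t$. A \emph{letter} is now any integer,
and an \emph{address} is a sequence $\s$ of letters with $|s_k|\le F^k(x)$ for
some $x>0$ and all $k$. The rays are defined by the following theorem of
Schleicher and Zimmer \cite[Proposition 3.4, Theorem 4.2, Corollary 6.9]{SZ1}.

\begin{thm}[Dynamic rays]\label{SZ}
Suppose that $c\notin I(f)$. To each address $\s$ correspond a number $t_\s\ge0$
and an injective curve $g_\s:(t_\s,\infty)\to I(f)$, such that
\begin{itemize}
\item[(1)] the curves $g_\s$ are pairwise disjoint;
\item[(2)] $t_{\sigma\s}=F(t_\s)$ and $f\circ g_\s=g_{\sigma\s}\circ F$, and
$t_\s=0$ if $\s$ is bounded;
\item[(3)] $g_\s(t)=t+2\pi is_0+o(1)$ as $t\to\infty$; for each $M$, the error
term is uniform over the addresses with $\sup_k|s_k|\le M$.
\end{itemize}
\end{thm}

By (2), the continuous function $g_{j\s}-g_{0\s}$ takes values in $2\pi i\Z$, and
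so by (3)
\begin{equation}\label{translate}
g_{j\s}=g_{0\s}+2\pi ij .
\end{equation}
Hence the lifts of $g_\s$ under $f$ are again the rays $g_{j\s}$.

Far to the right, $g_\s$ lies below $g_{\s'}$ exactly when $\s<\s'$
lexicographically \cite[Lemma 3.9]{FS}. This is (3) when $s_0\ne s_0'$, and the
general case follows by induction, since a branch of the logarithm preserves
the vertical order. So the cyclic order of the rays at infinity is again induced
by the lexicographic order.

\section{Accessibility for exponential maps with bounded postsingular set}
\label{exp}

Assume now that the orbit of $c$ is bounded. We have just recovered the facts
about rays that were used in Section~\ref{poly}. Two things are left to check:
Proposition~\ref{setup}, and the hypothesis on letters in Lemma~\ref{all}.

\subsection{A discrete set in a right half plane}

\begin{prop}\label{setupexp}
Proposition~\ref{setup} holds for $f(z)=e^z+c$.
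\end{prop}

\begin{proof}
Let $P$ be the closure of $\{c,f(c),f^2(c),\dots\}$. It is compact and forward
invariant, and $f(c)\neq c$. Since $f:\C\to\C\setminus\{c\}$ is a covering, every
$f^n$ is a covering over $\C\setminus P$. Take $r>\max_P|z|$ and
$r'=e^{r+1}+|c|$, and put
\[ H=\{\Re z>r\},\quad H'=\{\Re z>r'\},\quad E(z)=z,\quad
   L_j(z)=\Log(z-c)+2\pi ij, \]
where $\Log$ is the principal branch. For $z\in H'$ we have
\begin{equation}\label{log}
\Re L_j(z)>r+1,\qquad |\Im L_j(z)-2\pi j|<\pi/2 .
\end{equation}
So $L_j$ maps $H'$ into $H$, and (P1) holds.

For (P2), let $\ell_k$ be the restriction of $g_{\sigma^k\s}$ to $[T,\infty)$. By
Theorem~\ref{SZ}(3) we can choose $T>r'+1$ so that
\[ |\ell_k(t)-t-2\pi is_k|<1\qquad\text{for all $k\ge0$ and $t\ge T$.} \]
Then the $\ell_k$ lie in $H'$, and the arcs $\ell_k([T,F(T)])$ lie in one compact
rectangle in $H$. The point $\ell_k(t)$ is a preimage of $\ell_{k+1}(F(t))$, so it
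equals $L_j(\ell_{k+1}(F(t)))$ for some $j$, and \eqref{log} forces $j=s_k$.

Finally, pick any $a\in J(f)$ and let
\[ X=\{z\in H': f(z)\in a+2\pi i\Z\}=H'\cap f^{-2}(f(a)). \]
This set has finitely many points in each bounded set, and all the sets $Y_N$ lie
in the closed set $J(f)$. Also $X+2\pi i=X$, and the real parts of the points of
$X$ are those numbers
\[ \log|a-c+2\pi ik|,\qquad k\in\Z, \]
that exceed $r'$. As $k\to+\infty$ these numbers tend to infinity and their
consecutive differences tend to zero. In particular $X$ is infinite, which
completes (P3). It also follows that every point of the half plane
$\{\Re z>r+1\}$ is within a fixed Euclidean distance of $X$. On this half plane
the hyperbolic density $1/(\Re z-r)$ of $H$ is less than $1$, so \eqref{log} gives
(P4).
\end{proof}

\subsection{Proof of Theorems A and B for exponential maps}

\begin{lem}\label{letters}
If $g_\s$ and $g_{\s'}$ land at the same point $x\notin I(f)$, then
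$|s_k-s_k'|\le1$ for all $k$.
\end{lem}

\begin{proof}
After applying $f^k$ we may assume that $k=0$. Suppose that $s_0'\ge s_0+2$, and
let $\Gamma=g_\s\cup\{x\}\cup g_{\s'}$. By \eqref{translate}, $\Gamma+2\pi i$
consists of the nonescaping point $x+2\pi i$ and two rays with first letters
$s_0+1$ and $s_0'+1$. Since
\[ s_0<s_0+1<s_0'<s_0'+1, \]
the four rays are distinct, so $\Gamma+2\pi i$ is disjoint from $\Gamma$. By the
same inequalities and Theorem~\ref{SZ}(3), the two ends of $\Gamma+2\pi i$ lie on
different sides of the Jordan curve $\Gamma\cup\{\infty\}$. This is impossible.
\end{proof}

By Section~\ref{rays} and Proposition~\ref{setupexp}, the proofs of
Theorem~\ref{main} and Lemma~\ref{all} apply to $f$ without change. The former
gives Theorem~B, as well as a periodic ray landing at any repelling periodic point
$\alpha$. Comparing the other rays at $\alpha$ with this one by
Lemma~\ref{letters}, we see that their addresses involve only finitely many
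letters. Lemma~\ref{all} now gives Theorem~A. \qed

\begin{small}
\begin{thebibliography}{SZ2}

\bibitem[BL]{BL} A. M. Benini and M. Lyubich, \emph{Repelling periodic points and
landing of rays for post-singularly bounded exponential maps}, Ann. Inst. Fourier
\textbf{64} (2014), 1493--1520.

\bibitem[BR]{BR} A. M. Benini and L. Rempe, \emph{A landing theorem for entire
functions with bounded post-singular sets}, Geom. Funct. Anal. \textbf{30}
(2020), 1465--1530.

\bibitem[ELv]{ELv} A. Eremenko and G. Levin, \emph{Periodic points of
polynomials}, Ukrainian Math. J. \textbf{41} (1989), 1258--1262.

\bibitem[FS]{FS} M. F\"orster and D. Schleicher, \emph{Parameter rays in the space
of exponential maps}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 515--544.
Numbering as in arXiv:math/0505097.

\bibitem[H]{H} J. H. Hubbard, \emph{Local connectivity of Julia sets and
bifurcation loci: three theorems of J.-C. Yoccoz}, in: Topological Methods in
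Modern Mathematics, Publish or Perish, 1993, 467--511.

\bibitem[MB]{MB} H. Mihaljevi\'c-Brandt, \emph{A landing theorem for dynamic rays
of geometrically finite entire functions}, J. London Math. Soc. (2) \textbf{81}
(2010), 696--714.

\bibitem[Mi]{Mi} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed.,
Princeton University Press, 2006.

\bibitem[Pr]{Pr} F. Przytycki, \emph{Accessibility of typical points for invariant
measures of positive Lyapunov exponents for iterations of holomorphic maps},
Fund. Math. \textbf{144} (1994), 259--278.

\bibitem[SZ1]{SZ1} D. Schleicher and J. Zimmer, \emph{Escaping points of
exponential maps}, J. London Math. Soc. (2) \textbf{67} (2003), 380--400.

\bibitem[SZ2]{SZ2} D. Schleicher and J. Zimmer, \emph{Periodic points and dynamic
rays of exponential maps}, Ann. Acad. Sci. Fenn. Math. \textbf{28} (2003),
327--354.

\end{thebibliography}
\end{small}
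\end{document}
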